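\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator*{\wlim}{w-lim}

\title{\bfseries On the convergence of multiple ergodic averages arising from affine actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that multiple ergodic averages combining any number of polynomial translations with any number of dilations converge in norm, for every measure-preserving action of the affine group of a countable field. The result extends to triangular matrix groups. We also settle a conjecture of Kousek on the pattern $\{x,x+y,xy\}$: the limit in question always exists, but it can be zero. In characteristic zero, the conjectured bound does hold for $\{x,x+p(y),xy\}$ whenever $p$ has at least two nonconstant terms. The convergence proof adapts the basic functions of Andreevski and Hern\'andez.
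\end{abstract}

\section{Introduction}

A \emph{mixed ergodic average} is an average of the form
\begin{equation}\label{eq:mixed}
\frac{1}{|\Phi_N|}\sum_{u\in\Phi_N} A_{p_1(u)}f_1\cdots A_{p_l(u)}f_l\cdot M_{u^{d_1}}g_1\cdots M_{u^{d_k}}g_k .
\end{equation}
Here $K$ is a countably infinite field whose translations $A_t$ and dilations $M_u$ act on a probability space $(X,\mu)$, the functions $f_i,g_j$ are bounded, $p_i\in K[t]$ and $d_j\in\Z$. The sets $\Phi_N\subset K^*$ form a \emph{double F\o lner sequence}, meaning that they are asymptotically invariant under both addition and multiplication. Precise definitions are given in Section~\ref{sec:prelim}.

Bergelson and Moreira \cite{BM1,BM2} introduced actions of the affine group as an ergodic approach to Hindman's problem on monochromatic sums and products. They proved an ergodic theorem for one mixed term, and deduced that every set of positive density along a double F\o lner sequence contains a pattern $\{x+y,xy\}$. They also showed that every finite colouring of $K$ admits a monochromatic $\{x,x+y,xy\}$. The colouring problem has since advanced greatly through the work of Moreira \cite{Mor}, Green and Sanders \cite{GS}, Bowen and Sabok \cite{BS}, and Alweiss \cite{Alw}. In prime fields, Shkredov \cite{Shk} found $\{x,x+y,xy\}$ in every dense set.

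Much less is known about the averages themselves. The closest earlier result is due to Kousek \cite{Kou}. Assuming that the translations act ergodically, he showed that
\begin{equation}\label{eq:kousek}
\lim_{N\to\infty}\frac{1}{|\Phi_N|}\sum_{u\in\Phi_N}\mu\big(B\cap A_u^{-1}B\cap M_u^{-1}B\big)
\end{equation}
exists and is at least $\mu(B)^3$. He conjectured that, without this assumption, the limit is at least $\mu(B)^4$. The assumption cannot be removed by ergodic decomposition, because dilations permute the ergodic components of the translations. To our knowledge, even the existence of \eqref{eq:kousek} has remained open.

For nilpotent groups the convergence theory is far more complete. After Tao \cite{Tao} treated commuting transformations, Walsh \cite{Wal} proved norm convergence of all polynomial averages, and Zorin-Kranich \cite{ZK} extended this to polynomial maps on amenable groups. Recent developments include \cite{AH,KKS,Liu}, as well as \cite{CKT} for purely multiplicative actions. The affine group is solvable but not virtually nilpotent, so these results do not apply to \eqref{eq:mixed}. In fact, for averages over $\Z$, convergence fails in finitely generated solvable groups of exponential growth \cite{BL}.

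Our main result is that the averages \eqref{eq:mixed} always converge. It holds for triangular groups of any dimension. We write $\E_{u\in\Phi}$ for the average over a finite set $\Phi$.

\begin{theorem}\label{thm:main}
Let $K$ be a countably infinite field, let $G$ be the group of invertible upper triangular $n\times n$ matrices over $K$, and let $(X,\mu,G)$ be a $G$-system. Let $a_1,\dots,a_l$ be unipotent upper triangular matrices with entries in $K[t]$, and let $m_1,\dots,m_k$ be homomorphisms from $K^*$ to the diagonal subgroup. Then for all $f_i,g_j\in L^\infty(\mu)$ and every double F\o lner sequence $\Phi$, the averages
\begin{equation}\label{eq:general}
\E_{u\in\Phi_N}\ \prod_{i=1}^l a_i(u)f_i\cdot\prod_{j=1}^k m_j(u)g_j
\end{equation}
converge in $L^2(\mu)$, and the limit does not depend on $\Phi$. In particular, this holds for \eqref{eq:mixed} in every affine system.
\end{theorem}

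We next ask when the limit is positive. For $s\in(K^*)^k$ and $\omega\in\{0,1\}^k$, put $s^\omega=s_1^{\omega_1}\cdots s_k^{\omega_k}$. We call $p_1,\dots,p_l$ \emph{$k$-free} if, for some $s$, the constant $1$ and the $2^kl$ polynomials $p_i(s^\omega t)$ are linearly independent over $K$. In characteristic zero, a single polynomial is $k$-free exactly when it has at least $2^k$ nonconstant terms. Let $P_+$ be the conditional expectation onto the translation-invariant functions.

\begin{theorem}\label{thm:limit}
Let $K$ have characteristic zero, let $k\ge1$, and let $p_1,\dots,p_l$ be $k$-free. In every affine system, the limit of \eqref{eq:mixed} is
\[
\prod_{i=1}^l P_+f_i\cdot\lim_{N\to\infty}\E_{u\in\Phi_N}\prod_{j=1}^k M_{u^{d_j}}g_j .
\]
Moreover, if $\mu(B)>0$, then
\begin{equation}\label{eq:rec}
\lim_{N\to\infty}\E_{u\in\Phi_N}\mu\Big(B\cap\bigcap_{i=1}^l A_{p_i(u)}^{-1}B\cap\bigcap_{j=1}^k M_{u^{d_j}}^{-1}B\Big)>0 .
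\end{equation}
When $k=d_1=1$, this limit is at least $\mu(B)^{l+2}$.
\end{theorem}

Some hypothesis on the polynomials is necessary.

\begin{theorem}\label{thm:counter}
Let $K$ be any countably infinite field and let $w,d_1,\dots,d_k\in\N$. Suppose that $p(t)=\sum_{j=1}^k c_jt^{wd_j}\in K[t]$ satisfies $p(1)\neq0$. Then there are an ergodic affine system and a set $B$ with $\mu(B)>0$ such that
\[
B\cap A_{p(u)}^{-1}B\cap\bigcap_{j=1}^k M_{u^{d_j}}^{-1}B=\emptyset\qquad\text{for every }u\in K^*.
\]
\end{theorem}

Thus \eqref{eq:kousek} always exists, and Kousek's conjecture is false over every countably infinite field. The case $k=l=1$ of these theorems gives a complete answer for three-point patterns. If $K$ has characteristic zero, $p\neq0$ and $p(0)=0$, then the average of $\mu(B\cap A_{p(u)}^{-1}B\cap M_u^{-1}B)$ has limit at least $\mu(B)^3$ when $p$ is not a monomial, and can vanish identically when it is. Both phenomena have combinatorial counterparts.

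\begin{corollary}\label{cor:comb}
\begin{enumerate}
\item[(i)] Let $K$ have characteristic zero, let $k\geq1$, and let $p$ have at least $2^k$ nonconstant terms. Every set of positive upper density along a double F\o lner sequence contains $\{x,\,x+p(y),\,xy,\dots,xy^k\}$ for infinitely many $y$, with $x$ depending on $y$.
\item[(ii)] There is a set $E\subset\Q$, of positive lower density along a double F\o lner sequence, that contains no pattern $\{x,x+y,xy\}$.
\end{enumerate}
\end{corollary}

For $k\ge2$ we do not determine how many terms of $p$ are needed to guarantee \eqref{eq:rec} with $l=1$ and $d_j=j$. Our results place this number between $k+1$ and $2^k$.

The proof of Theorem~\ref{thm:main} follows the scheme that Andreevski and Hern\'andez \cite{AH} used to decompose multicorrelation sequences, which in turn builds on \cite{Wal}. They split $L^2(\mu)$ into the closed span of certain \emph{basic functions} and its complement. The complement is negligible, and re-centring the average that defines a basic function lowers the complexity of the problem. We re-centre multiplicatively, which trades one dilation for further polynomial translations. In \cite{AH}, basic functions are weighted by a correlation sequence and exist by Walsh's theorem. Here their existence is part of the problem, so we use weak limits, and we feed the average under study back in as a test function instead of a weight. The resulting averages live on a larger system, in the spirit of Austin's extensions \cite{Aus1}.

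\section{Preliminaries}\label{sec:prelim}

\subsection{Basic tools related to affine systems}

A \emph{$G$-system} $(X,\mu,G)$ is a probability space together with an action of the group $G$ on $L^\infty(\mu)$ by integral-preserving $*$-automorphisms. We do not assume that $X$ is standard. Each statement below involves countably many functions and group elements, so one may pass to a standard factor when convenient.

An \emph{affine system} consists of measure-preserving maps $A_t$ ($t\in K$) and $M_u$ ($u\in K^*$) of $(X,\mu)$ satisfying
\[
A_s\circ A_t=A_{s+t},\qquad M_u\circ M_v=M_{uv},\qquad M_u\circ A_t=A_{ut}\circ M_u ,
\]
with $A_0$ and $M_1$ equal to the identity. We write $A_tf=f\circ A_t$ and $M_uf=f\circ M_u$. As operators, these satisfy
\begin{equation}\label{eq:conj}
M_u^{-1}A_t=A_{ut}M_u^{-1}.
\end{equation}
Hence every affine system is a system for the $2\times2$ triangular group, in which $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ acts by $A_t$, $\left(\begin{smallmatrix}1&0\\0&u\end{smallmatrix}\right)$ acts by $M_u$, and scalars act trivially. It also follows from \eqref{eq:conj} that $P_+$ commutes with every $M_u$.

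A double F\o lner sequence is a sequence of nonempty finite sets $\Phi_N\subset K^*$ such that $|\Phi_N\triangle(\Phi_N+t)|$ and $|\Phi_N\triangle u\Phi_N|$ are $o(|\Phi_N|)$ for all $t\in K$ and $u\in K^*$. Such sequences exist \cite{BM1}.

The following three results are needed only for Theorem~\ref{thm:limit}.

\begin{theorem}[Best and Ferr\'e Moragues \cite{BF}]\label{thm:BF}
Let $K$ be a countable field of characteristic zero, and let $(A_t)_{t\in K}$ be a measure-preserving action. If $1,q_1,\dots,q_r\in K[t]$ are linearly independent and $\Phi$ is an additive F\o lner sequence, then for bounded $h_1,\dots,h_r$,
\[
\E_{u\in\Phi_N}\prod_{i=1}^r A_{q_i(u)}h_i\longrightarrow\prod_{i=1}^r P_+h_i\quad\text{in }L^2(\mu).
\]
\end{theorem}

This is stated in \cite{BF} for ergodic actions. The general case follows by ergodic decomposition and dominated convergence.

\begin{theorem}[{Austin \cite[Theorem B]{Aus2}, abelian case}]\label{thm:austin}
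Let $S_1,\dots,S_k$ be commuting measure-preserving actions of a countable abelian group with F\o lner sequence $\Phi$. If $\mu(B)>0$, then
$\lim_N\E_{u\in\Phi_N}\mu\big(B\cap\bigcap_j S_j(u)^{-1}B\big)>0$.
\end{theorem}

\begin{lemma}[{Chu \cite[Lemma 1.6]{Chu}}]\label{lem:chu}
If $f\ge0$ is bounded and $P_1,\dots,P_r$ are conditional expectations, then $\int f\cdot P_1f\cdots P_rf\,d\mu\ge(\int f\,d\mu)^{r+1}$.
\end{lemma}

\subsection{Polynomial maps into nilpotent groups}

A \emph{filtration} $H_\bullet$ is a chain of groups $H_0=H_1\supseteq H_2\supseteq\cdots$ that is eventually trivial and satisfies $[H_s,H_{s'}]\subseteq H_{s+s'}$. For $a\colon K\to H_0$, put $\partial_ha(u)=a(u)^{-1}a(u+h)$. We call $a$ \emph{$H_\bullet$-polynomial} if every $\partial_{h_1}\cdots\partial_{h_s}a$ takes values in $H_s$.

\begin{theorem}[{Zorin-Kranich \cite[Theorem 1.1]{ZK}}]\label{thm:ZK}
Let $(X,\mu,H_0)$ be an $H_0$-system and let $a_1,\dots,a_l\colon K\to H_0$ be $H_\bullet$-polynomial. For bounded $f_1,\dots,f_l$, the averages $\E_{u\in\Phi_N}\prod_i a_i(u)f_i$ converge in $L^2(\mu)$ along every additive F\o lner sequence $\Phi$.
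\end{theorem}

A triple $(G,H_\bullet,D)$ is \emph{admissible} if $H_\bullet$ is a filtration by subgroups of $G$, and $D$ is an abelian subgroup of $G$ that normalizes every $H_s$.

\begin{lemma}\label{lem:closure}
Let $(G,H_\bullet,D)$ be admissible and let $I$ be a set. Then $(G^I,H_\bullet^I,D)$ is admissible, where $D$ is embedded diagonally. If $a$ is $H_\bullet$-polynomial, and $v_\iota\in K^*$ and $\delta_\iota\in D$ for $\iota\in I$, then
$u\mapsto\big(\delta_\iota^{-1}a(uv_\iota)\delta_\iota\big)_{\iota\in I}$
is $H^I_\bullet$-polynomial.
\end{lemma}

\begin{proof}
Both claims can be checked coordinatewise. The derivative of $\delta^{-1}a(uv)\delta$ in direction $h$ is $\delta^{-1}(\partial_{hv}a)(uv)\delta$, and $\delta$ normalizes every $H_s$.
\end{proof}

\begin{lemma}\label{lem:triangular}
In the setting of Theorem~\ref{thm:main}, let $D$ be the diagonal subgroup. There is a filtration $H_\bullet$ such that $(G,H_\bullet,D)$ is admissible and $a_1,\dots,a_l$ are $H_\bullet$-polynomial.
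\end{lemma}

\begin{proof}
Let $r\ge1$ bound the degrees of all the entries. Let $H_s$ consist of the unipotent upper triangular matrices whose $e$-th superdiagonal vanishes whenever $1\le e<s/r$. This is a filtration normalized by $D$.

Let $\mathcal P_s$ be the group of unipotent upper triangular matrices over $K[t]$ whose entries on the $e$-th superdiagonal have degree at most $re-s$ for all $e\ge1$, a negative bound meaning that the entry is zero. Elements of $\mathcal P_s$ take values in $H_s$, and each $a_i$ lies in $\mathcal P_0$. The identity $\partial_ha(u)=\mathrm{Id}+a(u)^{-1}\big(a(u+h)-a(u)\big)$ shows that $\partial_h$ maps $\mathcal P_s$ into $\mathcal P_{s+1}$.
\end{proof}

\section{The proof of the main result}

We prove the following statement by induction on $k$.

\begin{quote}
$(\ast_k)$\quad For every admissible triple $(G,H_\bullet,D)$, every $G$-system, every $l$, all $H_\bullet$-polynomial maps $a_1,\dots,a_l$, all homomorphisms $m_1,\dots,m_k\colon K^*\to D$ and all bounded $f_i,g_j$, the averages \eqref{eq:general} converge in $L^2(\mu)$ along every double F\o lner sequence.
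\end{quote}

By Lemma~\ref{lem:triangular}, this gives the convergence in Theorem~\ref{thm:main}. The limit is then independent of $\Phi$, since interlacing two double F\o lner sequences produces a third.

The case $k=0$ is Theorem~\ref{thm:ZK}. Assume that $k\ge1$ and that $(\ast_{k-1})$ holds. Fix the data in $(\ast_k)$, with all functions bounded by $1$, and fix a double F\o lner sequence $\Phi$. For $h\in L^2(\mu)$, set
\[
W(u)=\prod_{i=1}^l a_i(u)f_i\cdot\prod_{j=1}^{k-1}m_j(u)g_j,\qquad
\sA_Nh=\E_{u\in\Phi_N}W(u)\cdot m_k(u)h .
\]
Each $\sA_N$ is a contraction of $L^2(\mu)$ and of $L^\infty(\mu)$. Consequently, the functions $h$ for which $\sA_Nh$ converges form a closed subspace of $L^2(\mu)$. We must show that it contains $g_k$.

A \emph{basic function} is a weak limit in $L^2(\mu)$ of the form
\begin{equation}\label{eq:basic}
F=\wlim_{N\to\sU}\sA_N^*\phi_N=\wlim_{N\to\sU}\ \E_{v\in\Phi_N}m_k(v)^{-1}\big(\overline{W(v)}\,\phi_N\big),
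\end{equation}
where $\sU$ is a nonprincipal ultrafilter on $\N$ and $\sup_N\norm{\phi_N}_\infty<\infty$. Let $\sB$ be the closed span of the basic functions, so that
\[
L^2(\mu)=\sB\oplus\sB^\perp .
\]
It suffices to prove convergence for elements of $\sB^\perp$ and for basic functions.

First let $h\in\sB^\perp$. Given $\varepsilon>0$, choose $h'\in L^\infty(\mu)$ with $\norm{h-h'}_2\le\varepsilon$, and take $\phi_N=\sA_Nh'$ in \eqref{eq:basic}. Then
\[
\langle\sA_Nh,\sA_Nh'\rangle=\langle h,\sA_N^*\phi_N\rangle
\]
tends to zero along every nonprincipal ultrafilter, and hence as $N\to\infty$. It follows that $\limsup_N\norm{\sA_Nh}_2^2\le\varepsilon\norm{h}_2$. Since $\varepsilon$ is arbitrary, $\sA_Nh\to0$.

Now let $F$ be the basic function \eqref{eq:basic}, and fix $u\in K^*$. As $\Phi$ is a multiplicative F\o lner sequence, replacing $v$ by $uv$ in \eqref{eq:basic} does not change the limit. Applying the unitary operator $m_k(u)$ then gives
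\begin{equation}\label{eq:recentre}
m_k(u)F=\wlim_{N\to\sU}\ \E_{v\in\Phi_N}m_k(v)^{-1}\big(\overline{W(uv)}\,\phi_N\big).
\end{equation}
The dilation $m_k(u)$ no longer appears on the right. To use the induction hypothesis, we regard $(N,v)$ as part of the underlying space.

Let $I=\{(N,v):N\in\N,\ v\in\Phi_N\}$. The uniformly bounded families $\psi=(\psi_{N,v})_{(N,v)\in I}$ in $L^\infty(\mu)$ form a commutative unital $C^*$-algebra, which we identify with $C(Y)$ for a compact space $Y$. The formula
\[
\int\psi\,d\nu=\lim_{N\to\sU}\ \E_{v\in\Phi_N}\int\psi_{N,v}\,d\mu
\]
defines a Radon probability measure $\nu$ on $Y$. The coordinatewise action of $G^I$ preserves $\nu$, so $(Y,\nu,G^I)$ is a $G^I$-system. We identify elements of $L^\infty(\mu)$ and of $G$ with constant families. Define
\[
\Pi\psi=\wlim_{N\to\sU}\ \E_{v\in\Phi_N}\psi_{N,v}\in L^2(\mu).
\]
The map $\Pi$ is linear, and $\Pi(f\psi)=f\,\Pi\psi$ for $f\in L^\infty(\mu)$. By convexity and weak lower semicontinuity of the norm,
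\begin{equation}\label{eq:contract}
\norm{\Pi\psi}_{L^2(\mu)}\le\norm{\psi}_{L^2(\nu)}.
\end{equation}

Consider the following families indexed by $(N,v)\in I$, where $1\le i\le l$ and $1\le j\le k-1$:
\begin{align*}
\tilde a_i(u)&=\big(m_k(v)^{-1}a_i(uv)\,m_k(v)\big), &
\tilde f_i&=\big(m_k(v)^{-1}\overline{f_i}\big),\\
\tilde g_j&=\big(g_j\cdot m_k(v)^{-1}m_j(v)\overline{g_j}\big), &
\tilde\phi&=\big(m_k(v)^{-1}\phi_N\big).
\end{align*}
Because $D$ is abelian and $m_j$ is a homomorphism,
\[
m_k(v)^{-1}m_j(uv)=m_j(u)\,m_k(v)^{-1}m_j(v).
\]
Thus, when we multiply \eqref{eq:recentre} by $W(u)$, the two factors involving $m_j(u)$ merge into one. We obtain
\[
W(u)\cdot m_k(u)F=\Pi\big(\tilde\phi\cdot\widetilde W(u)\big),\qquad
\widetilde W(u)=\prod_{i=1}^l a_i(u)f_i\cdot\prod_{i=1}^l\tilde a_i(u)\tilde f_i\cdot\prod_{j=1}^{k-1}m_j(u)\tilde g_j .
\]
By Lemma~\ref{lem:closure}, the triple $(G^I,H_\bullet^I,D)$ is admissible, and the $2l$ maps $a_i,\tilde a_i$ are $H^I_\bullet$-polynomial. Only $k-1$ homomorphisms occur in $\widetilde W$, so $(\ast_{k-1})$ shows that $\E_{u\in\Phi_L}\widetilde W(u)$ converges in $L^2(\nu)$ as $L\to\infty$. Since
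\[
\sA_LF=\Pi\Big(\tilde\phi\cdot\E_{u\in\Phi_L}\widetilde W(u)\Big)
\]
and $\tilde\phi$ is bounded, \eqref{eq:contract} shows that $(\sA_LF)_L$ is a Cauchy sequence in $L^2(\mu)$. This establishes $(\ast_k)$ and proves Theorem~\ref{thm:main}.\qed

\section{The limit and the failure of recurrence}

\subsection{The proof of Theorem~\ref{thm:limit}}

We use a finite form of the re-centring \eqref{eq:recentre}, which removes all the dilations at once. For $v\in(K^*)^k$, put
\[
\pi(v)=v_1\cdots v_k,\qquad c(v)=v_1^{d_1}\cdots v_k^{d_k}.
\]
Given $v,v'\in(K^*)^k$ and $\omega\in\{0,1\}^k$, let $v_\omega$ have $j$-th coordinate $v_j$ if $\omega_j=0$ and $v_j'$ if $\omega_j=1$. Write $J$ for complex conjugation and $|\omega|=\sum_j\omega_j$.

\begin{lemma}\label{lem:CS}
Let $V\subset K^*$ be finite and nonempty. Suppose that the functions $b(u)$, $u\in K^*$, and $g_1,\dots,g_k$ are bounded by $1$. Then
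\begin{multline*}
\limsup_{N\to\infty}\Big|\E_{u\in\Phi_N}\int b(u)\prod_{j=1}^k M_{u^{d_j}}g_j\,d\mu\Big|^{2^k}\\
\le\E_{v,v'\in V^k}\limsup_{N\to\infty}\Big|\E_{u\in\Phi_N}\int\prod_{\omega\in\{0,1\}^k}J^{|\omega|}M_{c(v_\omega)}^{-1}\,b\big(\pi(v_\omega)u\big)\,d\mu\Big| .
\end{multline*}
\end{lemma}

\begin{proof}
For $v\in V^k$, replace $u$ by $\pi(v)u$ and apply $M_{c(v)}^{-1}$ to the integrand. Up to $o(1)$, the average on the left becomes
\[
\E_{u\in\Phi_N}\int\E_{v\in V^k}M_{c(v)}^{-1}b\big(\pi(v)u\big)\prod_{j=1}^k M_{u^{d_j}\pi(v)^{d_j}/c(v)}\,g_j\,d\mu .
\]
The element $\pi(v)^{d_j}/c(v)=\prod_iv_i^{d_j-d_i}$ does not depend on $v_j$. Whenever each $\gamma_j\colon V^k\to\mathbb C$ is bounded by $1$ and independent of $v_j$, applying Cauchy--Schwarz $k$ times gives
\[
\Big|\E_{v\in V^k}\beta(v)\prod_{j=1}^k\gamma_j(v)\Big|^{2^k}\le\E_{v,v'\in V^k}\prod_{\omega}J^{|\omega|}\beta(v_\omega).
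\]
Use this for each $u$ and almost every point of $X$, together with Jensen's inequality.
\end{proof}

The limit formula is immediate when every $f_i$ is translation invariant. By multilinearity, it therefore suffices to show that \eqref{eq:mixed} tends to zero when $P_+f_{i_0}=0$ for some $i_0$. The limit exists by Theorem~\ref{thm:main}, so we may test it against a bounded function $g_0$. We assume that all functions are bounded by $1$.

Apply Lemma~\ref{lem:CS} to $b(u)=g_0\prod_iA_{p_i(u)}f_i$. By \eqref{eq:conj}, the integrand on its right-hand side is a bounded function independent of $u$, multiplied by
\begin{equation}\label{eq:additive}
\prod_{\omega\in\{0,1\}^k}\prod_{i=1}^lA_{q_{\omega,i}(u)}\big(J^{|\omega|}M_{c(v_\omega)}^{-1}f_i\big),\qquad
q_{\omega,i}(t)=c(v_\omega)\,p_i\big(\pi(v)s^\omega t\big),
\end{equation}
where $s_j=v_j'/v_j$. Since the $p_i$ are $k$-free, some maximal minor $Q(s)$ of the coefficient matrix of $1$ and the $p_i(s^\omega t)$ is a nonzero polynomial in $s$. If $Q(s)\ne0$, then $1$ and the $q_{\omega,i}$ are linearly independent. In that case the averages of \eqref{eq:additive} tend to zero by Theorem~\ref{thm:BF}, because $P_+M_c^{-1}f_{i_0}=0$ for all $c$.

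For fixed $v$, the Schwartz--Zippel lemma shows that $Q(s)=0$ for at most a proportion $\deg Q/|V|$ of the $v'\in V^k$. Hence the right-hand side in Lemma~\ref{lem:CS} is at most $\deg Q/|V|$. Letting $|V|\to\infty$ proves the formula.

The limit in \eqref{eq:rec} therefore equals
\[
\int 1_B\,(P_+1_B)^l\,R\,d\mu,\qquad R=\lim_{N\to\infty}\E_{u\in\Phi_N}\prod_{j=1}^k M_{u^{d_j}}1_B\ge0 .
\]
We have $\int1_BR\,d\mu>0$ by Theorem~\ref{thm:austin}, and $P_+1_B>0$ almost everywhere on $B$. This gives \eqref{eq:rec}. If $k=d_1=1$, then $R$ is the conditional expectation of $1_B$ onto the dilation-invariant functions, and Lemma~\ref{lem:chu} gives the bound $\mu(B)^{l+2}$.\qed

\medskip
We also verify the criterion for a single polynomial $p=\sum_e\alpha_et^e$. A dimension count shows that $2^k$ nonconstant terms are necessary for $p$ to be $k$-free. Conversely, take $s_j=2^{2^{j-1}}$. The polynomials $p(s^\omega t)$ are then $p(2^nt)$ for $0\le n<2^k$, with coefficients $\alpha_e(2^e)^n$. The numbers $2^e$ are distinct in characteristic zero, so the Vandermonde determinant shows that $2^k$ nonconstant terms suffice.

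\subsection{The proof of Theorem~\ref{thm:counter}}

The example is modelled on the identity $(x+y)^2=x^2+2xy+y^2$, which is also responsible for the quadratic phases in \cite{GS}. In the system below, the term $y^2$ is absent.

Let $\T=\mathbb R/\Z$, with $\norm{\cdot}$ denoting the distance to $0$, and let $\widehat K=\operatorname{Hom}(K,\T)$. Equip the compact group $X=\widehat K\times\T^{K^*}$ with its Haar measure $\mu$, and define
\begin{align*}
M_u(\beta,\gamma)&=\big(z\mapsto\beta(u^wz),\ \ a\mapsto\gamma(ua)\big),\\
A_t(\beta,\gamma)&=\big(\beta,\ \ a\mapsto\gamma(a)+\beta(a^{w+1}t)\big).
\end{align*}
These maps are continuous automorphisms of $X$, so they preserve $\mu$. They form actions of $K^*$ and $K$ respectively. Both $M_u\circ A_t$ and $A_{ut}\circ M_u$ send $(\beta,\gamma)$ to
\[
\big(z\mapsto\beta(u^wz),\ \ a\mapsto\gamma(ua)+\beta(u^{w+1}a^{w+1}t)\big),
\]
so we have an affine system. It is ergodic, because every nontrivial character of $X$ has an infinite orbit under the dilations.

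Since $p(1)\neq0$, we can choose $\beta_0\in\widehat K$ with $\beta_0(p(1))\ne0$. Put $\eta=\norm{\beta_0(p(1))}/(k+2)$ and
\[
B=\big\{(\beta,\gamma):\ \norm{\gamma(1)}<\eta\ \text{ and }\ \norm{\beta(c_j)-\beta_0(c_j)}<\eta\ \text{ for }1\le j\le k\big\}.
\]
This set is open and nonempty, so $\mu(B)>0$.

Suppose that $(\beta,\gamma)$, its image under $A_{p(u)}$, and its images under the $M_{u^{d_j}}$ all lie in $B$. The first two conditions give $\norm{\beta(p(u))}<2\eta$. The others give $\norm{\beta(c_ju^{wd_j})-\beta_0(c_j)}<\eta$ for every $j$, and summing over $j$ yields
\[
\norm{\beta(p(u))-\beta_0(p(1))}<k\eta .
\]
Hence $\norm{\beta_0(p(1))}<(k+2)\eta$, contradicting the choice of $\eta$.\qed

\subsection{The proof of Corollary~\ref{cor:comb}}

For (i), let $E$ be the given set. A suitable ultrafilter limit of the densities along the double F\o lner sequence is an affine-invariant mean that gives $E$ positive mass. We view it as an invariant measure on the Stone--\v Cech compactification of $K$, and apply \eqref{eq:rec} to the closure of $E$, with $l=1$ and $d_j=j$. For infinitely many $y$, the set of $x$ such that $\{x,x+p(y),xy,\dots,xy^k\}\subset E$ then has positive mean.

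For (ii), take the system and the set $B$ from Theorem~\ref{thm:counter}, with $K=\Q$, $p(t)=t$ and $k=w=d_1=1$. Regard the affine group as the group of degree-one polynomials in $\Q[z]$ under composition, and write $T_g$ for its action on $X$, so that $T_{z+t}=A_t$ and $T_{uz}=M_u$.

This group is solvable, so it has a left F\o lner sequence $(F_N)$. Let $F_N^-$ be the set of elements of $F_N$ with negative slope. Asymptotic invariance under $g\mapsto-g$ gives $|F_N^-|/|F_N|\to1/2$. By averaging over $X$, we can choose $\xi_N\in X$ such that
\[
S_N=\{g\in F_N^-:T_g\xi_N\in B\}\qquad\text{satisfies}\qquad|S_N|\ge\mu(B)\,|F_N^-| .
\]

We choose integers $z_1,z_2,\dots$ in turn, and put $\Phi_N=\{g(z_N):g\in F_N\}$. All sufficiently large $z_N$ have the following two properties.
\begin{enumerate}
\item[(a)] The map $g\mapsto g(z_N)$ is injective on $F_N$, and each $g(z_N)$ is nonzero and has the sign of the slope of $g$.
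\item[(b)] Suppose that each of $g_1,g_2,g_3$ is either an element of $F_N$ or a constant in $\Phi_1\cup\dots\cup\Phi_{N-1}$. If the polynomial $g_3-g_1\cdot(g_2-g_1)$ vanishes at $z_N$, then it vanishes identically.
\end{enumerate}
By (a), $\Phi$ is a double F\o lner sequence. Let
\[
E_N=\{g(z_N):g\in S_N\},\qquad E=\bigcup_NE_N .
\]
Then $E$ consists of negative numbers and has lower density at least $\mu(B)/2$ along $\Phi$.

Suppose that $x,x+y,xy\in E$. Then $y\neq0$. Let $N$ be least such that all three numbers lie in $E_1\cup\dots\cup E_N$. Write them as $g_1(z_N),g_2(z_N),g_3(z_N)$, where each $g_i$ either belongs to $S_N$ or is a constant in some earlier $E_{N'}$. At least one $g_i$ is nonconstant, and (b) gives $g_3=g_1\cdot(g_2-g_1)$.

If $g_1$ is the constant $x$, then $g_2$ and $g_3$ are both nonconstant. The slope of $g_3$ is $x$ times the slope of $g_2$. This product of two negative numbers is positive, which contradicts $g_3\in S_N$.

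If $g_1$ is nonconstant, then comparing degrees shows that $g_2-g_1$ is the constant $y$. Thus $g_1$, $g_2=g_1+y$ and $g_3=yg_1$ all belong to $S_N$, which means that
\[
T_{g_1}\xi_N\in B\cap A_y^{-1}B\cap M_y^{-1}B .
\]
This intersection is empty by Theorem~\ref{thm:counter}, and the proof is complete.\qed

\end{document}
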